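# Nonlinear diffractive optics to all orders, without non-resonance conditions or prepared data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study semilinear symmetric hyperbolic systems with data of wavelength $\varepsilon$, over times of order $1/\varepsilon$. We prove that the solution has a complete asymptotic expansion in powers of $\varepsilon$, valid on every compact part of the lifespan of the limiting Schrödinger system. The result holds in any dimension, for unprepared data, and with arbitrary resonances. In this generality no expansion into wave packets exists. We use instead smoothed indicator functions of polyhedral cones in space-time. As a consequence, the solution can be computed to accuracy $\delta$ in $O(\delta^{-\rho})$ operations for every $\rho>0$, uniformly in $\varepsilon$. For Schwartz envelopes we also prove a strengthened form of a conjecture of Baumstark and Jahnke on truncation of higher harmonics.

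## 1. Introduction

Consider, for $x\in\mathbb R^d$ and $0\le t\le\tau_0/\varepsilon$,

$$
Lu:=\partial_tu+A(\partial)u+\frac1\varepsilon Eu=\varepsilon T(u),\qquad 
u(0,x)=\sum_{\xi\in K_0}p_\xi(\varepsilon,x)e^{i\xi\cdot x/\varepsilon}. \tag{1}
$$

Here $A(\partial)=\sum A_\mu\partial_\mu$ with real symmetric matrices $A_\mu$, and $E$ is real and skew-symmetric. The map $T:\mathbb C^n\to\mathbb C^n$ is polynomial, with $T(0)=0$ and $T'(0)=0$. The set $K_0\subset\mathbb R^d$ is finite, and the $p_\xi$ are Schwartz functions of $x$ depending smoothly on $\varepsilon\in\mathbb R$. The main examples are the Maxwell–Lorentz and Klein–Gordon systems with cubic nonlinearity [2, 6].

The cost of direct simulation grows like a power of $1/\varepsilon$. The nonlinear Schrödinger (NLS) approximation is cheap, but has error $O(\varepsilon)$. The question behind [2] and its sequels is whether arbitrary accuracy is possible without resolving the oscillations.

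### Previous results

*Polarized data, cubic $T$.* Colin and Lannes [6] proved the $O(\varepsilon)$ bound for NLS. Baumstark and Jahnke [2] kept the harmonics up to order $m=3$ and obtained $O(\varepsilon^2)$. They conjectured $O(\varepsilon^3)$ for $m=5$, and expected $O(\varepsilon^4)$ for $m=7$ to be beyond their technique. In [3] they proved $O(\varepsilon^2)$ for $m=1$ and $O(\varepsilon^3)$ for $m=3$. All these results assume non-resonance conditions.

*Arbitrary order.* Donnat, Joly, Métivier and Rauch [7] treated one phase without the term $E/\varepsilon$. Baumstark, Jahnke and Lubich [4] reached arbitrary order for cubic (1), under non-resonance conditions and for data that are nonlinearly prepared to that order. Logioti, Meng and Schneider [14] extended this to quadratic terms of size one, and to packets that never meet.

*General data.* For $d=1$ and under non-resonance conditions, Kalyakin [10] constructed asymptotics consisting of wave packets, even for quasilinear systems. In [14] an $O(\varepsilon^{3/2})$ bound is proved under non-resonance conditions and for distinct group velocities, building on [5, 15]. General leading-order theories are given in [1, 9, 13].

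*Numerical methods.* The method of Jahnke and Mödl [8] has a modelling error $O(\varepsilon^2)$. For a one-dimensional Klein–Gordon equation, Shi and Lubich [16] obtain second order plus an error $O(\varepsilon)$ for general data, and uniform convergence for polarized data.

### What is new

- **Theorem 1** gives an expansion to all orders for the initial value problem (1), with no preparation of the data and no non-resonance condition. Section 5 shows that wave packets alone cannot achieve this.
- **Theorem 2** gives convergence of every algebraic order in the computational work, uniformly in $\varepsilon$.
- **Theorem 3** gives error bounds for the approximation of [2] for every $m$.

The main new tool is the class of amplitudes in Section 3, which is exactly closed under multiplication and under integration along rays.

## 2. Results

### Modes and hypotheses

Put $D=-i\nabla_x$ and $H(\xi)=A(\xi)-iE$. This matrix is Hermitian, and $L=\partial_t+i\varepsilon^{-1}H(\varepsilon D)$.

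Let $K$ be the smallest set that contains $K_0$ and is closed under $r$-fold sums whenever $T$ has a term of degree $r$. Put $p_\xi=0$ for $\xi\notin K_0$. For cubic $T$ and $K_0=\{\pm\kappa\}$, the set $K$ consists of the odd multiples of $\kappa$. As in [2, 6], we assume that the dispersion relation is smooth.

**(S)** Near each $\xi\in K$ we have $H=\sum_b\omega_b\Pi_b$, with smooth real $\omega_b$ and smooth, mutually orthogonal projectors $\Pi_b$ whose sum is $I$. The $\omega_b$ may cross.

A *phase* is a pair $\alpha=(\xi,\omega)\in K\times\mathbb R$, and $e_\alpha=e^{i(\xi\cdot x-\omega t)/\varepsilon}$. The phase is *characteristic* if $\omega$ is an eigenvalue of $H(\xi)$. Since $H(-\xi)=-\overline{H(\xi)}$, this property is invariant under $\alpha\mapsto-\alpha$.

A *mode* is a pair $\beta=(\xi,b)$ with $\xi\in K$. We attach to it

$$
\omega_\beta=\omega_b(\xi),\quad \Pi_\beta=\Pi_b(\xi),\quad c_\beta=\nabla\omega_b(\xi),\quad q_\beta(\eta)=\tfrac12\eta\cdot\nabla^2\omega_b(\xi)\eta,\quad e_\beta=e_{(\xi,\omega_\beta)}.
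$$

Let $\Gamma_c$ be the set of modes with group velocity $c$. The set of *leading velocities* is the finite set $\mathcal V=\{c_\beta:\Pi_\beta p_\xi(0,\cdot)\ne0\}$. We assume **one** of the following.

**(D)** *Dispersion.* $\Gamma_c$ is finite for each $c\in\mathcal V$.

**(P)** *The polarized setting.* $T$ is homogeneous and cubic, $K_0=\{\pm\kappa\}$ with $\kappa\neq0$, and $p_{\pm\kappa}(0,x)\in\ker(H(\pm\kappa)\mp\omega_0)$ for a characteristic phase $\alpha_0=(\kappa,\omega_0)$. The phase $3\alpha_0$ is not characteristic, and no progression $\alpha+2\mathbb Z\alpha_0$ consists entirely of characteristic phases.

The main case is (D), which places no restriction on resonances. We include (P) because the assumptions of [2] imply (S) and (P). Conditions (S) and (D) hold in the following cases.

* **Every system with $d=1$ and no affine branch $\omega_b$, for all data.** Rellich's theorem [11, II.6] gives real-analytic eigenvalues and projectors. Each $\omega_b'$ is algebraic and nonconstant, so it takes each value finitely often.
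* **Klein–Gordon and Maxwell–Lorentz, for every carrier $\kappa\ne0$,** provided the leading-order data have no component on the constant branches.
  - For Klein–Gordon, the branches are $\pm\sqrt{|\nu|^2+|\xi|^2}$ with $\nu\neq0$, together with $0$ if $d\ge2$.
  - For Maxwell–Lorentz, they are $0$, $\pm\sqrt2$ and the roots of $|\xi|^2=\omega^2+\omega^2/(1-\omega^2)$. The proviso says that the pulse is transverse.

  In both systems the multiplicities are constant for $\xi\neq0$. The nonconstant branches are algebraic, non-affine functions of $|\xi|$ with nonzero derivative, which gives (D).

### The leading term

We treat $F=\sum_\alpha e_\alpha f_\alpha$ as a formal sum, with $e_\alpha e_{\alpha'}=e_{\alpha+\alpha'}$. We write $\{F\}_\beta$ for its coefficient at the phase of $\beta$. For each $c\in\mathcal V$ consider the NLS system

$$
(\partial_\tau+iq_\beta(D))\psi_\beta=\Pi_\beta\Big\{T\Big(\sum_{\gamma\in\Gamma_c}e_\gamma\psi_\gamma\Big)\Big\}_\beta,\qquad \psi_\beta(0)=\Pi_\beta p_\xi(0,\cdot),\qquad\beta\in\Gamma_c. \tag{2}
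$$

Under (D) this system is finite. Under (P) it reduces to a finite system by setting $\psi_\beta=0$ unless $\beta$ has phase $\pm\alpha_0$.

Let $W$ be the Wiener algebra, with $\|f\|_W=\|\hat f\|_{L^1}$ for $f=\int\hat f(\eta)e^{i\eta\cdot x}d\eta$. **Fix any $\tau_0$ such that the systems (2) have solutions in $C([0,\tau_0];W)$.** Put

$$
U^c=\sum_{\beta\in\Gamma_c}e_\beta\,\psi_\beta(\varepsilon t,x-ct),\qquad U_0=\sum_{c\in\mathcal V}U^c .
$$

### Main theorems

Inequalities between vectors are meant componentwise.

**Theorem 1 (complete expansion).** *Assume (S), and (D) or (P). There is $\varepsilon_0>0$ such that, for $0<\varepsilon\le\varepsilon_0$, the solution of (1) exists on $[0,\tau_0/\varepsilon]$ and is uniformly bounded in $W$. There are $U_1,U_2,\dots$ such that, for every $k\ge1$,*

$$
\sup_{0\le t\le\tau_0/\varepsilon}\Big\|u(t)-\sum_{j<k}\varepsilon^jU_j(t)\Big\|_{L^\infty}\le C_k\varepsilon^k .
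$$

*Each $U_j$ is a finite sum of terms*

$$
e_\alpha\int_{\{w\in\mathbb R^r:\ w\le\ell(t,x)\}}\Phi(\varepsilon t,\varepsilon x,w)\,dw . \tag{3}
$$

*The phases $\alpha$, the linear maps $\ell:\mathbb R^{1+d}\to\mathbb R^r$ and the Schwartz functions $\Phi$ do not depend on $\varepsilon$.*

The integral in (3) is a slowly varying function on the cone $\{\ell\ge0\}$, switched off across layers of width one at the faces.

In the next theorem we work in exact real arithmetic. We count arithmetic operations, comparisons, and evaluations of $\exp$, $\sin$, $\cos$ and the $p_\xi$. The algorithm may use the spectral data of $H$ at finitely many points (with two derivatives) and upper bounds for finitely many constants. None of these depends on $\varepsilon,\delta,t,x$.

**Theorem 2 (uniform complexity).** *Under the hypotheses of Theorem 1, for every $\rho>0$ there is an algorithm with the following property. Given $\varepsilon\in(0,\varepsilon_0]$, $\delta\in(0,1)$ and $(t,x)\in[0,\tau_0/\varepsilon]\times\mathbb R^d$, it returns $u(t,x)$ with error at most $\delta$ in at most $C_\rho\delta^{-\rho}$ operations. The constant $C_\rho$ does not depend on $\varepsilon,\delta,t,x$.*

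For the last theorem, let $T(u)=T(u,u,u)$ with $T$ trilinear, and let the data be polarized as in (P). For a phase with wave vector $j\kappa$, write $j(\alpha)=j$. For odd $m$, the approximation of [2] is $\tilde u_m=\sum e_{j\alpha_0}v_j$, where

$$
\partial_tv_j+\frac i\varepsilon\big(H(j\kappa+\varepsilon D)-j\omega_0\big)v_j=\varepsilon\sum_{j_1+j_2+j_3=j}T(v_{j_1},v_{j_2},v_{j_3}),\qquad v_j(0)=p_{j\kappa}. \tag{4}
$$

All indices here are odd and of modulus at most $m$. We call a characteristic phase *secondary* if $|j(\alpha)|=1$ and $\alpha\ne\pm\alpha_0$.

**Theorem 3 (harmonic truncation).** *In this setting assume (S). Then for small $\varepsilon$ the solution of (4) exists on $[0,\tau_0/\varepsilon]$, and $\sup_t\|u-\tilde u_m\|_W\le C\varepsilon^M$ in each of the following cases.*

1. *$M=(m+3)/2$, provided $5\alpha_0$ is not characteristic, and $\alpha+2\alpha_0$ is not characteristic whenever $\alpha$ is characteristic with $1\le j(\alpha)\le m$.*
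2. *$M=m+1$, provided no characteristic phase with $3\le j\le m+2$ is a sum of three or more characteristic phases with positive $j$, at most one of them secondary.*

Either hypothesis implies (P). The first extends the non-resonance condition of [2] to all consecutive harmonics up to $m+2$. It gives $\varepsilon^4$ for $m=5$ and $\varepsilon^5$ for $m=7$, one order more than was discussed in [2]. The second gives the order that [4] obtains for nonlinearly prepared data.

For Klein–Gordon with $\omega_0\neq0$, the first hypothesis excludes only finitely many values of $|\kappa|$, and so does the second when $d=1$. Indeed, a violation is one of finitely many nontrivial linear relations among the functions $\sqrt{|\nu|^2+j^2|\kappa|^2}$ of $|\kappa|$. These functions are algebraic and have distinct branch points.

**Scope.** We need Schwartz envelopes. We do not treat quadratic terms of size one, or conical points of the dispersion relation in $K$. The number of terms and the dimensions $r$ grow with the order, so Theorem 2 is a complexity bound and not a claim of practical efficiency.

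## 3. A calculus of fronts

Write $z=(t,x)$, and let $Z=(\tau,X)$ be the variable for which $\varepsilon z$ is substituted. An *amplitude* is a function of $(\varepsilon,z)$ on $\{0<\varepsilon\le1,\ 0\le t\le\tau_0/\varepsilon\}$. A *profile* is a Schwartz function of all its arguments, including $\varepsilon$. We tacitly multiply by compactly supported cutoffs in $(\varepsilon,\tau)$ that equal one near $[0,1]\times[0,\tau_0]$. This changes no amplitude. We also fix a smooth $\chi$ with $\chi=0$ on $(-\infty,-1]$ and $\chi=1$ on $[0,\infty)$.

We use three spaces of amplitudes, where $\Phi,\phi,G$ are profiles and $\ell$ is linear:

* $\mathcal A$ consists of finite sums of *fronts* $\displaystyle[\Phi,\ell]=\int_{w\le\ell(z)}\Phi(\varepsilon,\varepsilon z,w)\,dw$;
* $\mathcal P_c$ consists of *packets* $\phi(\varepsilon,\varepsilon t,x-ct)$;
* $\mathcal I$ consists of *initial layers* $G(\varepsilon,t,x)$.

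The same letters are used for vector-valued amplitudes. Fronts are bounded, and for $v\in\mathbb R^{1+d}$,

$$
v\cdot\nabla_z[\Phi,\ell]=\big[(\varepsilon v\cdot\nabla_Z+\ell(v)\cdot\nabla_w)\Phi,\ \ell\big]. \tag{5}
$$

**Lemma 4.**

(a) *$\mathcal A$ is an algebra. It is closed under $\partial_t$, $\nabla_x$ and multiplication by $\varepsilon$, and it contains $\mathcal I$ and every $\mathcal P_c$.*

(b) *We have $\mathcal I\mathcal A\subset\mathcal I$ and $\mathcal P_c\mathcal A\subset\mathcal P_c+\mathcal I$. For $c\ne c'$ we have $\mathcal P_c\mathcal P_{c'}\subset\mathcal I$.*

(c) *Each $a\in\mathcal A$ satisfies $\sup_t\|a(t)\|_W\le C(1+|\log\varepsilon|)^r$ for some $r$.*

*Proof.* (a) We have $[\Phi,\ell][\Phi',\ell']=[\Phi\Phi',(\ell,\ell')]$, where $\Phi$ and $\Phi'$ have separate $w$-variables. Derivatives are given by (5). For any profile $\Psi$,

$$
\Psi(\varepsilon,\varepsilon z,\ell(z))=[\partial_{w_1}\cdots\partial_{w_r}\Psi,\ \ell]. \tag{6}
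$$

A packet has this form with $\ell(z)=x-ct$ and $\Psi=\phi(\varepsilon,\tau,w)e^{-|X-c\tau-\varepsilon w|^2}$. A layer has this form with $\ell(z)=z$ and $\Psi=G(\varepsilon,w)e^{-|Z-\varepsilon w|^2}$.

(b) All derivatives of a front with respect to $(\varepsilon,z)$ grow at most polynomially, so $\mathcal I\mathcal A\subset\mathcal I$. The last inclusion follows from $|z|\le C(|x-ct|+|x-c't|)$.

Now take a packet with profile $\phi$, and a front $a=[\Phi,\ell]$. Put $y=x-ct$ and $m=\ell(1,c)$, so that $\ell(z)=tm+\ell(0,y)$. If some $m_i<0$, put $a_\infty=0$. Otherwise put

$$
a_\infty(\varepsilon,\tau,y)=\int_{\{w_i\le\ell_i(0,y)\text{ whenever }m_i=0\}}\Phi(\varepsilon,\tau,c\tau+\varepsilon y,w)\,dw .
$$

Then $\phi a_\infty$ is a profile, and so defines a packet.

Let $\theta>0$ be small. In the region $t\ge1$, $|y|\le\theta t$, the domains of integration for $a$ and $a_\infty$ differ only at points with $|w|\ge\theta t$. Hence $a-a_\infty(\varepsilon,\varepsilon t,y)$ decays there faster than any power of $t$. So do its derivatives, which are differences of the same form multiplied by polynomials. On the rest of $\{t\ge-1\}$ we have $|z|\le C(1+|y|)$, so $\phi$ and its derivatives decay rapidly in $z$. Therefore $\chi(t)\phi\cdot(a-a_\infty)$ is a Schwartz function of $(\varepsilon,z)$.

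(c) Let $a=[\Phi,\ell]$, and put

$$
h(s)=\mathbf 1_{s\ge0}\,(1+\varepsilon s)^{-2},\qquad \Psi=\Phi\prod_{i=1}^r(1+\ell_i(Z)-\varepsilon w_i)^2 .
$$

Then $a=(\Psi*_wh^{\otimes r})(\varepsilon,\varepsilon z,\ell(z))$. We have $|\hat h(\eta)|\le C\min(\varepsilon^{-1},|\eta|^{-1})$. So the Wiener norm of $\Psi*_wh^{\otimes r}$ in the variables $(X,w)$ is at most $C(1+|\log\varepsilon|)^r$. Composition with the injective affine map $x\mapsto(\varepsilon x,\ell(t,x))$ does not increase the Wiener norm. ∎

The next lemma is the key step. It is a smoothed form of Fourier–Motzkin elimination, which says that a polyhedron swept along a direction is again a polyhedron.

**Lemma 5.** *Let $\Psi(\varepsilon,\sigma,Z,w)$ be a profile, $\ell:\mathbb R^{1+d}\to\mathbb R^r$ a linear map, and $m\in\mathbb R^r$. Then*

$$
I=\varepsilon\int_0^\infty\int_{w\le\ell(z)-sm}\Psi(\varepsilon,\varepsilon s,\varepsilon z,w)\,dw\,ds
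$$

*is a sum of at most $r+1$ fronts.*

*Proof.* The function $\Theta=\chi(\sigma)\int_\sigma^\infty\Psi\,d\sigma'$ is a profile. Let $g(s)$ be the integral of $\Theta(\varepsilon,\varepsilon s,\varepsilon z,\cdot)$ over the orthant $w\le\ell(z)-sm$. Let $g_i(s)$ be its integral over the face $w_i=\ell_i(z)-sm_i$. Integrating $g'$ over $[0,\infty)$ gives

$$
I=g(0)-\sum_{i:\,m_i\ne0}m_i\int_0^\infty g_i(s)\,ds .
$$

The term $g(0)$ is a front. In the $i$-th integral, define $\ell_i'=\ell_i/m_i$ and $\ell'_j=\ell_j-m_j\ell_i'$ for $j\ne i$. Substitute

$$
s=\ell_i'(z)-w_i',\qquad w_i=m_iw_i',\qquad w_j=w_j'+m_jw_i'\quad(j\ne i).
$$

The map $w'\mapsto(s,(w_j)_{j\ne i})$ preserves Lebesgue measure, and the domain becomes $w'\le\ell'(z)$. Also $\varepsilon s=\ell_i'(\varepsilon z)-\varepsilon w_i'$. So the integral equals $[\Phi',\ell']$, where

$$
\Phi'(\varepsilon,Z,w')=\Theta\big(\varepsilon,\ \ell_i'(Z)-\varepsilon w_i',\ Z,\ w(w')\big).
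$$

This is a profile, because $w'\mapsto w$ is a linear isomorphism. ∎

**Lemma 6.** *Let $\mathcal M=\partial_t+c\cdot\nabla+i\varepsilon q(D)$, where $q$ is a real quadratic form.*

(a) *For $f,g\in\mathcal A$ there is $a\in\mathcal A$ with $\mathcal Ma=\varepsilon f$ and $a|_{t=0}=g|_{t=0}$.*

(b) *If $f\in\mathcal I$, or $f\in\mathcal P_{c'}$ with $c'\ne c$, then there is $a\in\mathcal A$ with $\mathcal Ma-f\in\varepsilon\mathcal A$.*

*Proof.* Put $v=(1,c)$.

(a) By linearity we may assume that $f=[\Phi,\ell]$, with $\Phi$ compactly supported in $(\varepsilon,\tau)$. This formula defines $f$ for all $z$. By (5), $D_\mu$ acts on $\Phi$ as

$$
\tilde D_\mu=\varepsilon D_{X_\mu}+(\partial_{x_\mu}\ell)\cdot D_w .
$$

Put $\Phi_\sigma=e^{-i\sigma q(\tilde D)}\Phi$ and $f_\sigma=[\Phi_\sigma,\ell]$. The operator is a Fourier multiplier in $(X,w)$ with real polynomial phase. So $\Phi_\sigma$ is a smooth family of profiles, with fixed compact support in $\tau$. Moreover $\partial_\sigma f_\sigma=-iq(D)f_\sigma$.

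Define

$$
a_1(z)=\varepsilon\int_0^\infty f_{\varepsilon s}(z-sv)\,ds .
$$

For $\varepsilon t$ near $[0,\tau_0]$, the integrand vanishes once $\varepsilon s$ exceeds a fixed constant. Applying $\mathcal M$ to the integrand gives minus its $s$-derivative, so $\mathcal Ma_1=\varepsilon f$. Lemma 5 shows that $a_1\in\mathcal A$: take $m=\ell(v)$, and let $\Psi$ be $\Phi_\sigma(\varepsilon,Z-\sigma v,w)$ times a cutoff in $\sigma$.

Let $b=g-a_1$ and define $b_\sigma$ in the same way, front by front. Then $a_2(z)=b_{\varepsilon t}(0,x-ct)$ lies in $\mathcal A$ and solves $\mathcal Ma_2=0$. Take $a=a_1+a_2$.

(b) Write $f=\Psi(\varepsilon,\varepsilon z,\ell(z))$ as in the proof of Lemma 4(a). In both cases $\ell(v)\neq0$. After a linear change of the variable $w$, we may assume $\ell(v)=(1,0,\dots,0)$. By (5) and (6), $a=[\partial_{w_2}\cdots\partial_{w_r}\Psi,\ell]$ has the required property. ∎

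Part (b) is the familiar weak interaction of packets with different velocities [5, 15]. Its output is not localized. Part (a) allows us to propagate that output, and all its later interactions, inside $\mathcal A$.

## 4. Proof of Theorem 1

**Regularity of Schrödinger solutions.** The solutions of (2) extend to a neighbourhood of $[0,\tau_0]$, where they are smooth functions of $\tau$ with values in the Schwartz space. To see this, note that $e^{-i\tau q(D)}$ is an isometry of $W$ and conjugates $y$ into $y+\tau\nabla q(D)$. It is therefore bounded, locally uniformly in $\tau$, for the norms $\sum_{|a|+|b|\le k}\|y^a\partial^b\cdot\|_W$. Once the lower norms are controlled, the nonlinearity is bounded linearly in the $k$-th norm. Induction and Gronwall's lemma give the claim. The same argument applies to the linear systems (9) below and to their $\varepsilon$-derivatives.

**Notation.** Let $\mathbf A,\mathbf P_c,\mathbf I$ be the spaces of finite formal sums $\sum e_\alpha a_\alpha$ with coefficients in $\mathcal A,\mathcal P_c,\mathcal I$. By the definition of $K$, the map $T$ preserves $\mathbf A$. The *trace* of such a sum is the family $\big(\sum_\omega a_{(\xi,\omega)}|_{t=0}\big)_{\xi\in K}$.

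### Step 1. Approximate diagonalization

For $\beta=(\xi,b)$, let $P_\beta(\eta)$ be the Taylor polynomial of degree two of $\Pi_b(\xi+\eta)$. Then $\sum_bP_{(\xi,b)}=I$, and the polynomial

$$
\big(H(\xi+\eta)-\omega_\beta-c_\beta\cdot\eta-q_\beta(\eta)\big)P_\beta(\eta)
$$

has no terms of degree below three. Write $P_\beta$ for the differential operator $P_\beta(\varepsilon D)$, and put $\mathcal M_\beta=\partial_t+c_\beta\cdot\nabla+i\varepsilon q_\beta(D)$. For $a\in\mathcal A$ and $\alpha=(\xi,\omega)$ we get $P_\beta a-\Pi_\beta a\in\varepsilon\mathcal A$ and

$$
L(e_\alpha P_\beta a)\in e_\alpha P_\beta\Big(\frac{i(\omega_\beta-\omega)}\varepsilon+\mathcal M_\beta\Big)a+\varepsilon^2\mathbf A. \tag{7}
$$

On packets of velocity $c_\beta$, the operator $\mathcal M_\beta$ acts as $\varepsilon(\partial_\tau+iq_\beta(D))$.

### Step 2. Removable terms

Call $F\in\mathbf A$ *removable* if $LY-F\in\varepsilon\mathbf A$ for some $Y\in\mathbf A$. The removable elements form a vector space containing $\varepsilon\mathbf A$. Write $\equiv$ for equality modulo this space.

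Let $\alpha=(\xi,\omega)$, $\beta=(\xi,b)$ and $f\in\mathcal A$. By (7), $e_\alpha\Pi_\beta f$ is removable in two cases.

* If $\omega\ne\omega_\beta$, take $Y=\varepsilon e_\alpha P_\beta f/(i(\omega_\beta-\omega))$.
* If $\omega=\omega_\beta$, and $f\in\mathcal I$ or $f\in\mathcal P_c$ with $c\ne c_\beta$, take $Y=e_\alpha P_\beta a$ with $a$ from Lemma 6(b).

Summing over $b$ gives

$$
\begin{aligned}
F&\equiv\textstyle\sum_{\beta}e_\beta\Pi_\beta\{F\}_\beta&&\text{for }F\in\mathbf A,\\
F&\equiv\textstyle\sum_{\beta\in\Gamma_c}e_\beta\Pi_\beta\{F\}_\beta&&\text{for }F\in\mathbf P_c,\\
F&\equiv0&&\text{for }F\in\mathbf I.
\end{aligned}\tag{8}
$$

Only finitely many phases occur at each stage, so there is no small-divisor problem.

### Step 3. The linearized problem

**Proposition 7.** *For $F,G\in\mathbf A$ there is $Y\in\mathbf A$ with*

$$
LY-\varepsilon T'(U_0)Y-\varepsilon F\in\varepsilon^2\mathbf A,\qquad\operatorname{tr}(Y-G)\in\varepsilon\operatorname{tr}\mathbf A .
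$$

*Proof.* For each mode $\beta=(\xi,b)$ such that $\xi$ occurs in $F$ or $G$, use Lemma 6(a) to solve

$$
\mathcal M_\beta a_\beta=\varepsilon\{F\}_\beta,\qquad a_\beta|_{t=0}=(\operatorname{tr}G)_\xi .
$$

Put $Y_1=\sum e_\beta P_\beta a_\beta$. Then $\operatorname{tr}Y_1=\operatorname{tr}G$. By (7) and (8), $\varepsilon^{-1}LY_1$ lies in $\mathbf A$ and $\varepsilon^{-1}LY_1\equiv F$.

Since $T'(0)=0$, every term of $T'(U_0)Y_1$ contains a packet with velocity in $\mathcal V$. Lemma 4(b) therefore gives

$$
T'(U_0)Y_1\in\sum_{c\in\mathcal V}F^c+\mathbf I\qquad\text{with }F^c\in\mathbf P_c .
$$

For each $c\in\mathcal V$, identify packets with their profiles and solve the linear Schrödinger system

$$
(\partial_\tau+iq_\beta(D))\varphi_\beta=\Pi_\beta\Big\{T'(U^c)\sum_{\gamma\in\Gamma_c}e_\gamma\varphi_\gamma+F^c\Big\}_\beta,\qquad\varphi_\beta|_{\tau=0}=0,\qquad\beta\in\Gamma_c. \tag{9}
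$$

Under (D) this system is finite. Under (P) it couples only phases in the same progression $\alpha+2\mathbb Z\alpha_0$, and only finitely many progressions are forced. Along a progression, $\det(H(\xi)-\omega)$ is a nonzero polynomial. So each progression contains finitely many characteristic phases, and (9) again reduces to a finite system.

Put $Y_2=\sum e_\beta P_\beta\varphi_\beta(\varepsilon,\varepsilon t,x-c_\beta t)$. Its trace is zero, and $\Pi_\beta\varphi_\beta=\varphi_\beta$. Products of packets with different velocities lie in $\mathcal I$, so (7)–(9) give

$$
\varepsilon^{-1}LY_2\equiv\sum_{c\in\mathcal V}\Big(T'(U^c)\sum_{\gamma\in\Gamma_c}e_\gamma\varphi_\gamma+F^c\Big)\equiv T'(U_0)(Y_1+Y_2).
$$

Thus $R=\varepsilon^{-1}L(Y_1+Y_2)-T'(U_0)(Y_1+Y_2)-F$ is removable. Choose $Y_3\in\mathbf A$ with $LY_3-R\in\varepsilon\mathbf A$, and take $Y=Y_1+Y_2-\varepsilon Y_3$. ∎

### Step 4. Induction on the order

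We construct $V_k\in U_0+\varepsilon\mathbf A$ such that

$$
LV_k-\varepsilon T(V_k)\in\varepsilon^{k+1}\mathbf A,\qquad\operatorname{tr}V_k-p\in\varepsilon^k\operatorname{tr}\mathbf A. \tag{10}
$$

Let $V=\sum e_\beta P_\beta\psi_\beta(\varepsilon t,x-c_\beta t)$, which lies in $U_0+\varepsilon\mathbf A$. By (2), (7) and (8),

$$
\varepsilon^{-1}LV\equiv\sum_cT(U^c)\equiv T(V).
$$

Choose $Y\in\mathbf A$ with $LY-(\varepsilon^{-1}LV-T(V))\in\varepsilon\mathbf A$. Since $\operatorname{tr}U_0=p(0,\cdot)$, the element $V_1=V-\varepsilon Y$ satisfies (10) for $k=1$.

Given $V_k$, write the two errors in (10) as $-\varepsilon^{k+1}F$ and $-\varepsilon^k\operatorname{tr}G$. Take $Y$ from Proposition 7 and put $V_{k+1}=V_k+\varepsilon^kY$. Because $k\geq1$,

$$
T(V_{k+1})-T(V_k)-\varepsilon^kT'(U_0)Y\in\varepsilon^{k+1}\mathbf A .
$$

So (10) holds for $k+1$.

### Step 5. Stability

This step is the standard argument of [6, 12]. Packets are uniformly bounded in $W$, so by Lemma 4(c) each $V_k$ is too. The linear flow of (1) is an isometry of $W$. As long as $\|u\|_W$ stays below a fixed bound, (10) and Lemma 4(c) give

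$$
\|(u-V_{k+1})(t)\|_W\le C\varepsilon^k+C\varepsilon\int_0^t\|(u-V_{k+1})(s)\|_W\,ds .
$$

Gronwall's lemma yields

$$
\sup_{t\le\tau_0/\varepsilon}\|(u-V_{k+1})(t)\|_W\le C_k\varepsilon^k. \tag{11}
$$

For $k=1$, a continuity argument gives existence and a uniform bound for $\varepsilon\le\varepsilon_0$. Then (11) holds for every $k$, with the same $\varepsilon_0$.

Finally, write $V_{k+1}=U_0+(V_1-U_0)+\sum_{l\le k}(V_{l+1}-V_l)$. Expand each profile by Taylor's formula in its first argument $\varepsilon$, and collect powers of $\varepsilon$. The coefficient $U_j$ is a finite sum of terms (3). It does not depend on $k$ once $k\geq j$, because $V_{l+1}-V_l\in\varepsilon^l\mathbf A$. The Taylor remainders are $O(\varepsilon^k)$ in $L^\infty$, since fronts are bounded. ∎

## 5. Wave packets are not enough

Let $d=1$ and consider

$$
\partial_tu_1+\partial_xu_2-\frac{u_2}\varepsilon=0,\qquad\partial_tu_2+\partial_xu_1+\frac{u_1}\varepsilon=0,\qquad\partial_tu_3+\sqrt2\,\partial_xu_3=\varepsilon u_1^3 .
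$$

Put $\Omega=\sqrt{1+\varepsilon^2D^2}$ and $f=e^{-it\Omega/\varepsilon}(e^{ix/\varepsilon-x^2})$. Take the solution with

$$
u_1=2\operatorname{Re}f,\qquad u_2=2\operatorname{Re}\big((\varepsilon D-i)\Omega^{-1}f\big),\qquad u_3(0)=0 .
$$

The only leading velocity is $c=1/\sqrt2$, and (S) and (D) hold.

With $\theta=(x-\sqrt2t)/\varepsilon$, we have $f=e^{i\theta}\psi^\varepsilon(\varepsilon t,x-ct)$. Here $\psi^\varepsilon=\psi+O(\varepsilon)$ in the Schwartz topology, and $\psi(\tau,\cdot)$ is a complex Gaussian. The phase $\theta$ is constant along the characteristics of the third equation.

Fix $c'\in(c,\sqrt2)$, and integrate along the characteristic ending at $t=\tau_0/\varepsilon$, $x=c't$. It crosses the packet at slow time $\sigma=(2-\sqrt2c')\tau_0\in(0,\tau_0)$, so

$$
u_3=\sqrt2\,\varepsilon\int_{\mathbb R}\big(2\operatorname{Re}\,e^{i\theta}\psi(\sigma,y)\big)^3dy+O(\varepsilon^2).
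$$

The integral is a trigonometric polynomial in $\theta$ whose top coefficient is $\int\psi^3dy\ne0$. Hence $\limsup_{\varepsilon\to0}|u_3|/\varepsilon>0$ for every $c'\in(c,\sqrt2)$.

At these points, a finite sum of oscillating packets and initial layers is smaller than every power of $\varepsilon$, for all but finitely many $c'$. So no such sum approximates $u$ to $o(\varepsilon)$. The pulse leaves a wake that fills a sector of space-time.

## 6. Proof of Theorem 2

Call a function *cheap* if, for every $\rho>0$, it can be evaluated at any point with error $\delta$ in $O(\delta^{-\rho})$ operations, uniformly in the point. Since $\rho$ is arbitrary, accuracy $\delta^C$ is then available at the same cost for any fixed $C$. We choose all cutoffs to be built explicitly from $\exp$, so they are cheap.

**Lemma 8.**

(a) *The derivatives and partial Fourier transforms of a cheap profile are cheap. So are its integrals in some of the variables over possibly unbounded coordinate boxes, uniformly in the box.*

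(b) *A profile formed from bounded cheap functions and polynomials, by finitely many sums, products and polynomial substitutions, is cheap.*

*Proof.* Fix $\rho'>0$ and put $R=C\delta^{-\rho'}$. Outside the box of radius $R$, a profile and its tail integrals are negligible.

For (b), return zero outside this box. Inside it, finitely many evaluations with accuracy $\delta R^{-C}$ suffice.

For (a), first derivatives are computed by difference quotients, with step of order $\delta$ and accuracy of order $\delta^2$. For integrals and Fourier transforms, truncate to the box and use composite interpolatory quadrature of order $l$ with mesh $R^{-2}$. Only frequencies up to $R$ matter, so the quadrature error is $O(R^{C-l})$. The number of nodes is $O_l(R^C)$, with $C$ independent of $l$ and $\rho'$. Take $\rho'$ small, and then $l$ large. ∎

**Lemma 9.** *Let $\Lambda\ge1$, and let $v$ solve*

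$$
\partial_\tau v+iB(D)v=G(\tau,x,v)
$$

*on a fixed compact interval containing $0$. Assume the following, uniformly in any parameters.*

* *$B$ is a Hermitian matrix polynomial of degree at most two, with coefficients $O(\Lambda^2)$.*
* *$G$ is a polynomial in $v$ whose coefficients are fixed constants or fixed cheap profiles.*
* *$\hat v(0,\cdot)$ is cheap, and $\|v(\tau)\|_W\le C$.*
* *Each Schwartz seminorm of each $\partial_\tau^lv$ is bounded by a constant times a power of $\Lambda$.*

*Then for every $\rho>0$, the value $v(\tau,x)$ can be computed with error $\delta$ in $C_\rho\Lambda^{C_\rho}\delta^{-\rho}$ operations.*

*Proof.* Fix $l\ge2$. Below, $Q$ denotes quantities of the form $C_l\Lambda^{C_l}$. Use the frequency grid $\{\eta\in R^{-1}\mathbb Z^d:|\eta|\le R\}$, with norm $R^{-d}\sum_\eta|\cdot|$. Let $y(\tau)$ be the restriction of $e^{i\tau B}\hat v(\tau)$ to this grid. For $R\ge Q$, comparison of the sum with the integral gives $\|y\|\le C+1$.

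In the Fourier transformed equation, replace every convolution by its grid sum. By Poisson summation and rapid decay, we obtain

$$
y'=f(\tau,y)+r,\qquad\|r\|\le QR^{-l}.
$$

By the discrete Young inequality, $f$ is Lipschitz in $y$ on bounded sets, with a constant independent of $R$ and $\Lambda$. The derivatives of $y$ up to order $l+1$ are bounded by $Q$.

Use time steps of length $\Delta\le1/R$. On each step, start from the constant guess and perform $l$ Picard iterations. In each iteration, replace the integrand by its interpolation polynomial at $l$ equidistant nodes, including the endpoints. Let $e$ be the error at the start of the step, and $E_j$ the largest error at the nodes after $j$ iterations. Then

$$
E_0\le e+Q\Delta,\qquad E_{j+1}\le e+C_l\Delta E_j+Q\Delta R^{-l}.
$$

So $E_l\le(1+C_l\Delta)e+Q\Delta R^{-l}$, and the global error is at most $QR^{-l}$. For $R\geq Q$ this also keeps the iterates in a fixed bounded set. A final grid sum inverts the Fourier transform, with an error of the same size.

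It suffices to know the data, the Fourier transforms of the coefficients and the matrix exponentials to accuracy $R^{-l-d}$. The first two cost $O_l(R)$ per value, by cheapness and Lemma 8. The exponentials cost $O_l(R^4)$ by their Taylor series. The total cost is therefore $O_l(R^C)$, with $C$ independent of $l$. Take $R=Q\delta^{-1/l}$ and $l\ge C/\rho$. ∎

*Proof of Theorem 2.* We combine two methods.

**The expansion.** Every profile in Sections 3 and 4 is obtained from the $p_\xi$ by finitely many operations of the kind in Lemma 8, and by solving (2) or (9). All divisions by $\varepsilon$ cancel an explicit factor, except for

$$
\varepsilon^{-1}\big(p(\varepsilon,x)-p(0,x)\big)=\int_0^1(\partial_\varepsilon p)(s\varepsilon,x)\,ds,
$$

which is also covered by Lemma 8. Lemma 9 with $\Lambda=1$ applies to (2) and (9). By induction, all these profiles are cheap. By Lemma 8(a), each $V_{k+1}(t,x)$ can then be evaluated with error $\delta/2$ in $O(\delta^{-\rho})$ operations, uniformly in $\varepsilon,t,x$.

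**The direct method.** Apply Lemma 9 to $v(\tau)=u(\tau/\varepsilon)$, with $B(\eta)=\varepsilon^{-2}H(\varepsilon\eta)$ and $\Lambda=1/\varepsilon$. Theorem 1 gives the bound in $W$.

For the seminorms, apply $x^a\partial^b$ to the equation. The source is bounded in $W$ by $C\|x^a\partial^bv\|_W$, plus a polynomial in $1/\varepsilon$ and the norms of lower total order. Here $C$ is independent of $\varepsilon$. Induction and Gronwall's lemma bound each such norm by a power of $1/\varepsilon$. Time derivatives are then read off from the equation. So the direct method costs at most $C\varepsilon^{-C'}\delta^{-\rho/2}$, where $C'$ depends on $\rho$.

**The combination.** Choose $k\ge2C'/\rho$, and let $C_k$ be the constant in (11). If $C_k\varepsilon^k\le\delta/2$, evaluate $V_{k+1}$. Otherwise $\varepsilon^{-C'}\le C\delta^{-\rho/2}$, and we use the direct method. In both cases the cost is $O(\delta^{-\rho})$. ∎

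## 7. Proof of Theorem 3

Call a function $\lambda$ from phases to $\{0,\dots,M\}$ *admissible* if it has the following properties.

* **(W1)** $\lambda(\pm\alpha_0)=0$, and $\lambda(\alpha)=M$ for $|j(\alpha)|>m$.
* **(W2)** $\lambda(\alpha_1+\alpha_2+\alpha_3)\le\sum\lambda(\alpha_i)+2$. If $\alpha_1+\alpha_2+\alpha_3$ is characteristic, this holds without the $+2$.
* **(W3)** Characteristic phases with $|j|=1$ have $\lambda\le1$. Characteristic phases with $|j|\ge3$ minimize $\lambda$ among all phases with the same $j$.

**Lemma 10.** *If an admissible $\lambda$ exists, then the conclusion of Theorem 3 holds.*

*Proof.* Write $V_{M+1}=\sum e_\alpha a_\alpha$. In this proof, $a=O(\varepsilon^s)$ means that $a$ and each of its $(t,x)$-derivatives are $O(\varepsilon^s)$ in $W$, uniformly in $t$. By (10) and Lemma 4(c), for $\alpha=(\xi,\omega)$,

$$
(\partial_t+A(\partial))a_\alpha+\frac i\varepsilon(H(\xi)-\omega)a_\alpha=\varepsilon\sum_{\alpha_1+\alpha_2+\alpha_3=\alpha}T(a_{\alpha_1},a_{\alpha_2},a_{\alpha_3})+O(\varepsilon^{M+1}). \tag{12}
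$$

Put $\lambda_s=\min(\lambda,s)$. We show by induction on $s\le M$ that $a_\alpha=O(\varepsilon^{\lambda_s(\alpha)})$ for all $\alpha$. The case $s=0$ follows from $V_{M+1}\in U_0+\varepsilon\mathbf A$. Assume the claim for some $s<M$.

Let $\pi_\alpha$ be the orthogonal projector onto $\ker(H(\xi)-\omega)$. Multiplying (12) by $\varepsilon$ and using (W2) gives

$$
(1-\pi_\alpha)a_\alpha=O\big(\varepsilon^{\max(1,\lambda_{s+1}(\alpha))}\big). \tag{13}
$$

It therefore remains to treat the set $S$ of characteristic phases in $V_{M+1}$ with $\lambda\ge s+1$.

Let $\alpha\in S$. The initial condition in (10) gives

$$
\pi_\alpha a_\alpha(0)=\pi_\alpha p_\xi-\sum_{\alpha'\ne\alpha,\ j(\alpha')=j(\alpha)}\pi_\alpha(1-\pi_{\alpha'})a_{\alpha'}(0)+O(\varepsilon^M).
$$

If $|j(\alpha)|=1$, then $s=0$ and $\alpha$ is secondary, so $\pi_\alpha p_\xi=O(\varepsilon)$. If $|j(\alpha)|\ge3$, then $p_\xi=0$, and $\lambda(\alpha')\ge s+1$ by (W3). In both cases (13) shows that $a_\alpha(0)$ and its $x$-derivatives are $O(\varepsilon^{s+1})$ in $W$.

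Now consider the trilinear terms in (12) for $\alpha\in S$. A term with no index in $S$ is $O(\varepsilon^{s+1})$, by (W2) and the bounds already proved. A term with an index in $S$ is bounded linearly by the corresponding amplitude. Gronwall's lemma on $t\le\tau_0/\varepsilon$ gives the bound $C\varepsilon^{s+1}$ for the $a_\alpha$ with $\alpha\in S$, and for their $x$-derivatives. Time derivatives follow successively from (13) and from $\pi_\alpha$ applied to (12). This completes the induction.

Put $b_j=\sum_{j(\alpha)=j}e_{\alpha-j\alpha_0}a_\alpha$, so that $V_{M+1}=\sum e_{j\alpha_0}b_j$. By (W1), $\|b_j\|_W\le C\varepsilon^M$ for $|j|>m$. Hence $(b_j)_{|j|\le m}$ solves (4) with a residual at most $C\varepsilon^{M+1}$ and an initial error at most $C\varepsilon^M$ in $W$. The argument of Step 5, applied to (4), gives existence and $\|v_j-b_j\|_W\le C\varepsilon^M$. Now use (11). ∎

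In each case of Theorem 3 we take $\lambda=\min(M,\tilde\lambda)$, with $\tilde\lambda$ defined below. In checking (W2), we may assume that all $\tilde\lambda(\alpha_i)<M$. Write $\alpha=\sum\alpha_i$, $j=j(\alpha)$ and $j_i=j(\alpha_i)$.

**Case 1.** Put

$$
\tilde\lambda=\begin{cases}0&\text{at }\pm\alpha_0,\\ (|j|+1)/2&\text{at }\pm3\alpha_0\text{ and at all characteristic phases other than }\pm\alpha_0,\\ (|j|+3)/2&\text{elsewhere.}\end{cases}
$$

Properties (W1) and (W3) are immediate. For (W2), let $n_0$ be the number of $\alpha_i$ equal to $\pm\alpha_0$. If $n_0=3$, then $\alpha$ is $\pm\alpha_0$ or the non-characteristic phase $\pm3\alpha_0$, and (W2) holds. If $n_0\le2$, then

$$
\sum\tilde\lambda(\alpha_i)\ge\tfrac12\Big(\sum|j_i|+3\Big)-n_0\ge\tfrac12(|j|-1).
$$

This gives the first part of (W2).

The lower bound improves to $(|j|+1)/2$ unless three conditions hold together: $n_0=2$, all $j_i$ have the same sign, and the third phase is characteristic or $\pm3\alpha_0$. In that situation $\pm\alpha$ is either $5\alpha_0$, or $\alpha'+2\alpha_0$ with $\alpha'$ characteristic and $1\le j(\alpha')\le m$. By hypothesis, $\alpha$ is then not characteristic. This gives the second part.

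**Case 2.** For a characteristic phase $\gamma$, put $\mu(\gamma)=2$ if $\gamma$ is secondary, and $\mu(\gamma)=|j(\gamma)|$ otherwise. Define

$$
\tilde\lambda(\alpha)=-1+\min\Big\{\sum\mu(\gamma_l):\ \alpha=\sum\gamma_l,\ \text{all }\gamma_l\text{ characteristic}\Big\},
$$

with $\min\emptyset=\infty$. Then $\tilde\lambda\ge|j|-1$ everywhere, and $\tilde\lambda\le\mu-1$ on characteristic phases. This gives (W1) and (W3).

Concatenate minimal representations of $\alpha_1,\alpha_2,\alpha_3$. The result is a representation of $\alpha$ with at least three terms and total weight $\Sigma=\sum\tilde\lambda(\alpha_i)+3$. This gives the first part of (W2).

For the second part, let $\alpha$ be characteristic. It suffices to show that $\Sigma\ge\min(\mu(\alpha),m+2)+2$.

* If $|j|\ge m+4$, this follows from $\Sigma\ge|j|$.
* If $3\le|j|\le m+2$, the hypothesis forces the representation to contain terms of both signs, or two secondary terms. Either way $\Sigma\ge|j|+2$.
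* If $|j|=1$, then $\Sigma\ge3$, and equality forces $\alpha=\pm\alpha_0$.

So $\lambda$ is admissible in both cases, and Lemma 10 proves Theorem 3. ∎
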